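# Ends in Higher-Dimensional Spanning Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tree of the uniform spanning forest of $\mathbb Z^d$, $d\ge2$, has one end. Equivalently, the forest supports no nonzero integral 1-cycle, finite or infinite. Lyons (2003) asked what happens for the $k$-dimensional determinantal spanning forest of the cubical lattice. We prove that for all $k\le d-2$ it a.s. supports no nonzero integral $k$-cycle, however fast the coefficients are allowed to grow, and we give a power-law bound in finite boxes. Dually, its $(k-1)$st integral cohomology vanishes for all $k\ge2$, in every dimension.

## 1. Introduction

Two theorems describe the topology of the uniform spanning forest of $\mathbb Z^d$, $d\ge2$. Pemantle (1991) proved that the forest is connected if and only if $d\le4$. He also showed that it then has one end, and Benjamini, Lyons, Peres and Schramm (2001), cited below as BLPS (2001), showed that every tree has one end in all dimensions. Lyons, Morris and Schramm (2008) found a proof by electrical networks that applies to many more graphs and gives a power-law bound for the past of a vertex in $\mathbb Z^d$. See Hutchcroft (2018) and van Engelenburg and Hutchcroft (2024) for later extensions.

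Spanning trees have analogues made of $k$-dimensional cells. Kalai (1983) discovered that such a tree should be weighted by the squared order of its $(k-1)$st homology group. Lyons (2003, 2009) showed that these weights define a determinantal measure with an infinite-volume limit. In $\mathbb Z^d$, the limit is a random complex $F$ that contains all cells of dimension less than $k$ and a proportion $k/d$ of the $k$-cells. We call it the **$k$-forest**. The 1-forest is the uniform spanning forest.

Lyons (2003, Section 12) asked for the counterparts of the two theorems above. The number of trees becomes the $(k-1)$-dimensional (co)homology of $F$. The number of ends becomes the $k$-dimensional (co)homology of the one-point compactification $F\cup\{\infty\}$. Duality reduces the case $k=d-1$ to $k=1$. We know of no published determination of any of these groups for $2\le k\le d-2$.

As Lyons (2009) points out, there is no known substitute for the random-walk algorithms that generate spanning trees of graphs. The closest earlier result is the completeness theorem of Lyons (2003), which extends Morris (2003) and implies that $F$ supports no nonzero *square-summable* cycle. Recent work on these measures, such as Nachmias and Peled (2025) and Mészáros and Peled (2026), concerns local limits and torsion growth in finite complexes.

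We determine two of Lyons's four groups, with integer coefficients, for all $k$ and $d$. Theorems 6.2 and 6.3 state that a.s.
$$\check H_k(F\cup\{\infty\};\mathbb Z)=0\quad(1\le k\le d-2),\qquad H^{k-1}(F;\mathbb Z)=0\quad(2\le k\le d-1).$$
The first group consists of all integral $k$-cycles supported on $F$, with arbitrary support and growth. Thus the one-end theorem holds in every codimension at least 2. For example, the 2-forest of $\mathbb Z^d$, $d\ge4$, contains no plane, no infinite tube, and no other orientable surface without boundary. The second statement says that, in integral cohomology, Pemantle's transition occurs only for $k=1$. Neither range of $k$ can be extended to all $1\le k\le d-1$ when $d\ge5$.

The proof is quantitative. By Theorem 6.1, the probability that a given cell lies in an orientable $k$-dimensional surface in $F$ with no boundary within distance $n$ is at most $n^{-\beta}$ for large $n$. The same bound holds for arbitrary integral chains whose coefficient at that cell is nonzero and at most $\exp(n^\beta)$ in absolute value.

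For the other two groups, we show that every class is divisible, modulo torsion, by arbitrarily large integers (Corollary 6.4). We do not find their ranks, and so we do not settle the rational form of Lyons's questions.

The argument is arithmetic and has no counterpart for graphs. Call a cube of side $R$ *saturated* if $F$ restricts to a spanning tree of it. This has probability at least $\varepsilon=\exp(-CR^{d-1}\log R)$. Inside a saturated cube, the tree can be replaced by any other, and the cube has space for $p$-torsion for every prime $p\le\exp(cR^d)$ (Section 3). A count in the style of Burton and Keane (1989) then shows that an integral cycle can enter a saturated cube only with coefficients divisible by the product $q$ of all these primes (Section 5). Modulo $q$, the cycle therefore survives the removal of the saturated cubes. On the other hand, saturated cubes behave like holes punched independently at random, and this forces $\log q$ to be at most of order $R^d/\varepsilon$ (Section 4). Since $\log q$ is of order $\exp(cR^d)$, this is impossible for large $R$.

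## 2. Background and Notation

Throughout, $1\le k\le d-1$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

**Cells and chains.**

A **cell** is a closed face of a unit cube with vertices in $\mathbb Z^d$. We orient the cells in a translation-invariant way and write $E$ for the set of $k$-cells. A **$k$-chain** with coefficients in an abelian group $G$ is any function $z:E\to G$. It is **finite** if its support is finite. Each $(k-1)$-cell lies in at most $2d$ cells of $E$, so the boundary $\partial z$ is always defined, and $z$ is a **cycle** if $\partial z=0$. We identify cochains with chains, write $\delta$ for the transpose of $\partial$, and put $(z,\varphi):=\sum_e z(e)\varphi(e)$.

A **box** $\Lambda$ is a product of $d$ nondegenerate closed intervals with integer endpoints. Its topological boundary is $\operatorname{fr}\Lambda$, the set of $k$-cells contained in it is $E(\Lambda)$, and $z|\Lambda:=z\mathbf 1_{E(\Lambda)}$. Let $B_n:=[-n,n]^d$.

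For $A\subset E$, let $\mathcal Z(A,\Lambda;G)$ be the group of chains supported on $A\cap E(\Lambda)$ whose boundary is supported in $\operatorname{fr}\Lambda$. We call them **relative cycles** of $\Lambda$. If a $(k-1)$-cell of $\Lambda$ is not contained in $\operatorname{fr}\Lambda$, then every $k$-cell containing it lies in $\Lambda$. Hence the restriction to $\Lambda$ of a cycle, or of a relative cycle of a larger box, is a relative cycle of $\Lambda$.

We also regard $A\subset E$ as the complex formed by $A$ and all cells of lower dimension. The space $A\cup\{\infty\}$ is the inverse limit of the finite complexes $(A\cap B_n)/(A\cap\operatorname{fr}B_n)$, which have no $(k+1)$-cells. Therefore the Čech group $\check H_k(A\cup\{\infty\};\mathbb Z)$ is the group of all integral cycles supported on $A$, and $\check H^k(A\cup\{\infty\};\mathbb Z)$ is the compactly supported cohomology $H^k_c(A;\mathbb Z)$.

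**Spanning trees.**

A set $A\subset E$ is **acyclic** if it supports no nonzero finite real cycle. A **spanning tree** of a box $\Lambda$ is a maximal acyclic subset $T$ of $E(\Lambda)$. If $b$ is the boundary of a rational chain in $\Lambda$, then there is a unique rational chain on $T$ with boundary $b$. We denote it by $\operatorname{fill}_T(b)$.

An acyclic set can support cycles modulo $q$. Their number is controlled by Hadamard's inequality, as in Kalai (1983).

**Lemma 2.1.** *Let $A$ be acyclic and $q,m\ge1$. If $A$ is finite, then it supports at most $(2k)^{|A|/2}$ cycles with coefficients in $\mathbb Z/q$. In general,*
$$\dim\mathcal Z(A,B_m;\mathbb Q)\le Cm^{d-1},\qquad \log|\mathcal Z(A,B_m;\mathbb Z/q)|\le C(m^d+m^{d-1}\log q).$$

*Proof.* For finite $A$, the columns of $\partial$ indexed by $A$ contain a nonsingular $|A|\times|A|$ submatrix $M$. By the Smith normal form, the kernel of $M$ modulo $q$ has at most $|\det M|$ elements. Each column has norm at most $\sqrt{2k}$, which gives the first claim. For the others, note that $\partial$ maps $\mathcal Z(A,B_m;G)$ to the chains on a set of at most $Cm^{d-1}$ cells, and that its kernel consists of the cycles on $A\cap E(B_m)$. ∎

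**Determinantal measures.**

Let $\mathcal K$ be a closed subspace of real $\ell^2$ of a countable set, with orthogonal projection $P_{\mathcal K}$. The determinantal measure $\mathbf P^{\mathcal K}$ is the law of a random subset that contains each finite set $A$ with probability $\det(P_{\mathcal K})_{A,A}$. We use three facts from Lyons (2003, Sections 5–7).

- **(D1)** The complement of a sample of $\mathbf P^{\mathcal K}$ has law $\mathbf P^{\mathcal K^\perp}$.
- **(D2)** If $\mathcal K'\subset\mathcal K$, then samples of $\mathbf P^{\mathcal K'}$ and $\mathbf P^{\mathcal K}$ can be coupled so that the first is contained in the second.
- **(D3)** Let $D$ be finite. Condition a sample of $\mathbf P^{\mathcal K}$ to meet $D$ exactly in $A$, assuming that this has positive probability. Then its part outside $D$ is determinantal, with subspace
$$\mathcal K(A,D):=\{h|_{D^c}: h\in\mathcal K,\ h|_A=0\}.$$

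Let $\mathcal H:=\{h\in\ell^2(E):\delta h=0\}$. This is the orthogonal complement of the finite cycles. The **$k$-forest** $F$ is a sample of $\mathbf P:=\mathbf P^{\mathcal H}$. Its law is translation invariant. Lyons (2009, Section 5) shows that it is the limit of the weighted spanning trees of boxes, with free or wired boundary conditions.

Each $k$-cell $e$ shares its center with one $(d-k)$-cell $e^*$ of the shifted lattice $(\mathbb Z+\frac12)^d$. This correspondence exchanges $\partial$ and $\delta$ up to sign. By the same section of Lyons (2009),
$$F^*:=\{e^*:e\notin F\}\ \text{ is distributed as the $(d-k)$-forest.}\tag{2.1}$$

If $T$ is a spanning tree of $\Lambda$ and $e\in E(\Lambda)$, then $e-\operatorname{fill}_T(\partial e)$ is a finite cycle. Consequently,
$$\text{every $h\in\mathcal H$ that vanishes on $T$ vanishes on $E(\Lambda)$.}\tag{2.2}$$

**Lemma 2.2.** *The set $F$ is a.s. acyclic, and $\mathbf P[A\subset F]\ge(2d)^{-|A|}$ for every finite acyclic $A$. For finite sets $A\subset D\subset E$, we have $\mathbf P[F\cap D=A]>0$ if and only if $A$ is acyclic and $D\setminus A$ supports no nonzero element of $\mathcal H$.*

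*Proof.* Finite cycles lie in the kernel of $P_{\mathcal H}$, so $F$ is acyclic. Given a finite acyclic $A$, take $M$ as in the proof of Lemma 2.1, and let $S$ be the set of $(k-1)$-cells indexing its rows. The vectors $\delta\sigma$, $\sigma\in S$, span a subspace $\mathcal K\subset\mathcal H$. By (D2) and Hadamard's inequality,
$$\mathbf P[A\subset F]\ge\det(P_{\mathcal K})_{A,A}=\frac{(\det M)^2}{\det\big[(\delta\sigma,\delta\tau)\big]_{\sigma,\tau\in S}}\ge(2d)^{-|A|}.$$
By (D3) and (D1), given $A\subset F$, the set $E\setminus F$ is determinantal with subspace $\mathcal H(A,A)^\perp\subset\ell^2(E\setminus A)$. It therefore contains $D\setminus A$ with positive probability if and only if no nonzero element of $\mathcal H(A,A)$ is supported on $D\setminus A$. ∎

## 3. Torsion in a Box

In Sections 3–5 we assume that $2\le k\le d-2$. The present section is deterministic.

Let $p$ be a prime. A rational chain is **$p$-integral** if its denominators are prime to $p$. Let $\mathcal B(\Lambda)$ be the group of boundaries of integral $k$-chains in the box $\Lambda$. Equivalently, it is the group of integral $(k-1)$-cycles in $\Lambda$. Define the subgroup
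$$\mathcal I_p(\Lambda):=\{b\in\mathcal B(\Lambda):\operatorname{fill}_T(b)\text{ is $p$-integral for every spanning tree $T$ of }\Lambda\}.$$

**Proposition 3.1.** *There is $c_0=c_0(d)>0$ with the following property. Let $\Lambda=[0,R]^d$ and let $p\le\exp(c_0R^d)$ be prime. If $b\in\mathcal I_p(\Lambda)$ is supported in $\operatorname{fr}\Lambda$, then $b\equiv0\pmod p$.*

Every acyclic subset of $E(\Lambda)$ extends to a spanning tree. Hence
$$\text{a rational chain in $\Lambda$ with acyclic support and boundary in $\mathcal I_p(\Lambda)$ is $p$-integral.}\tag{3.1}$$
Call $e\in E(\Lambda)$ **singular** in $\Lambda$ if $\partial e\notin\mathcal I_p(\Lambda)$. In that case, an integer multiple $a\,\partial e$ can lie in $\mathcal I_p(\Lambda)$ only if $p\mid a$. By (3.1), a cell that is singular in one box is singular in every larger box.

We first produce one singular cell and then spread the property. Building $p$-torsion from $O(\log p)$ cells by means of the binary expansion of $p$ is an idea of Speyer, developed by Newman (2019). A digit-by-digit version appears in arXiv:2612.38458. Here the complex must also fit in a lattice cube of volume $O(\log p)$.

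**Lemma 3.2.** *There is an integer $L\le C(\log p)^{1/d}$ such that some $k$-cell in a facet of $[0,L]^d$ is singular in $[0,L]^d$.*

*Proof.* All homology in this proof is integral.

*Step 1: a long thin complex in $\mathbb R^4$.* Let $a_1=1,a_2,\dots,a_\ell$ be the binary digits of $p$, starting with the leading one. Consider the abelian group with generators $x_i,y_i$ for $0\le i\le\ell+1$, and relations
$$y_i=y_{i-1}\quad(1\le i\le\ell+1),$$
$$x_1=y_0,\qquad x_i=2x_{i-1}+a_iy_{i-1}\quad(2\le i\le\ell),\qquad 0=x_\ell.$$
Eliminating generators leaves $x_0$, $x_{\ell+1}$ and $y_0$, with the single relation $py_0=0$. So $y_0$ has order $p$. For each $1\le i\le\ell+1$, there are two relations that equate a combination of $x_i,y_i$ with a combination of $x_{i-1},y_{i-1}$. All coefficients lie in $\{0,1,2\}$.

Fix a large absolute constant $W$ and four well-separated open unit lattice squares in the interior of $[0,W]^2$. Let $N$ be $[0,W]^3$ with the columns over the first two squares removed. Let $N'$ be $[0,W]^3$ with the columns over the other two removed. Winding numbers identify each of $H_1(N)$ and $H_1(N')$ with $\mathbb Z^2$. We take $W$ so large that any two vectors in $\{0,1,2\}^4$ are the winding numbers of two disjoint simple lattice loops in $N\cap N'$. This is possible because there are finitely many cases, and crossings can be removed by using the third coordinate.

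Put $N_i:=N$ for even $i$ and $N_i:=N'$ for odd $i$, and name the basis of $H_1(N_i)$ by $x_i,y_i$. For each of the two relations between levels $i-1$ and $i$, choose a loop whose classes in $N_{i-1}$ and $N_i$ are the two sides of the relation. Take the two loops disjoint and call their union $M_i$. Let
$$K:=\bigcup_{i=0}^{\ell+1}N_i\times\{i\}\ \cup\ \bigcup_{i=1}^{\ell+1}M_i\times[i-1,i].$$
By Mayer–Vietoris, the sequence $\bigoplus H_1(M_i)\to\bigoplus H_1(N_i)\to H_1(K)$ is exact, where the first map is the difference of the two inclusions. Thus the group presented above embeds in $H_1(K)$. In particular, $K$ has a 1-cycle of order $p$ in its bottom slice, by which we mean the part where the last coordinate is 0.

*Step 2: suspension.* Suppose that a cubical complex $K\subset S:=[0,W]^{j+1}\times[0,\ell+1]$ has a $(j-1)$-cycle $\gamma$ of order $p$ in its bottom slice, where $j\ge2$. Let
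$$K':=([0,W]\times K)\cup(\{0,W\}\times S).$$
Since $S$ is contractible, Mayer–Vietoris gives $H_j(K')\cong H_{j-1}(K)$. If $u$ is a chain in the bottom face of $S$ with $\partial u=\gamma$, then $\partial([0,W]\times u)$ corresponds to $\pm\gamma$ and lies in the bottom slice of $K'$.

Do this $k-2$ times. Since $k+1\le d-1$, we obtain a cubical complex $K\subset[0,W]^{d-1}\times[0,\ell+1]$ with a $(k-1)$-cycle $\gamma$ of order $p$ in its bottom slice.

*Step 3: folding.* Let $S^+:=[-1,W+1]^{d-1}\times[0,\ell+2]$, and let $O$ be the set of points of $S^+$ within $\ell^\infty$-distance $1/3$ of $K$. Apply to each coordinate the continuous map that sends $[j-\frac13,j+\frac13]$ to $j$ for every integer $j$ and is linear in between. This maps $O$ to $K$, and its restriction to $K$ is homotopic to the identity. So $\gamma$ still has order $p$ in $H_{k-1}(O)$.

Let $s:=\lceil(\ell+2)^{1/d}\rceil$. In $[0,s+1]^d$, take a lattice path that starts at $(1,\dots,1,0)$, steps to $(1,\dots,1)$, and visits each point of $\{1,\dots,s\}^d$ once. Round its corners by arcs of radius $1/4$. Let $\rho$ be the resulting curve, parametrized by arc length, and let $\nu_1,\dots,\nu_{d-1}$ be a parallel orthonormal frame normal to it. For a small constant $\eta=\eta(d)>0$, the map
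$$(v,t)\mapsto\rho(\eta t)+\eta\sum_iv_i\,\nu_i(\eta t)$$
embeds $S^+$ in $[0,s+1]^d$ and sends the bottom face into a facet. The image of $O$ contains every point of $[0,s+1]^d$ within distance $\eta/10$ of the image of $K$.

Dilate by a large integer that depends only on $d$. We get an embedding $\psi:S^+\to[0,L]^d$, with $L\le C(\log p)^{1/d}$, such that the union $X$ of the unit cubes of $[0,L]^d$ meeting $\psi(K)$ satisfies
$$\psi(K)\subset X\subset\psi(O).$$
It follows that $\psi_*\gamma$ has order $p$ in $H_{k-1}(X)$. This cycle lies in the intersection of $X$ with a facet, so it is homologous there to a cellular cycle $b$.

Since $pb$ bounds in $X$, the cycle $b$ has a rational filling on a maximal acyclic set of $k$-cells of $X$. If that filling were $p$-integral, then $ab$ would bound in $X$ for some $a$ prime to $p$, which is false. By (3.1), $b\notin\mathcal I_p([0,L]^d)$. Finally, $b$ is an integral combination of boundaries of $k$-cells of the facet, so one of these cells is singular. ∎

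**Lemma 3.3.** *Let $\Phi$ be a box in $\mathbb R^{d-1}$, let $t\ge1$, and put $\Lambda':=\Phi\times[0,t]$ and $\Lambda:=\Phi\times[0,t+1]$. Let $e$ be a $k$-cell of $\Phi$ and $\sigma$ a $(k-1)$-face of $e$. If $e\times\{t\}$ is singular in $\Lambda'$, then*
$$b(\sigma\times\{t+1\})\equiv0\pmod p\qquad\text{for all }b\in\mathcal I_p(\Lambda).$$
*In particular, $e'\times\{t+1\}$ is singular in $\Lambda$ for every $k$-cell $e'$ of $\Phi$ that contains $\sigma$.*

*Proof.* Let $V$ be the set of $k$-cells of the form $\tau\times[t,t+1]$ in $\Lambda$. Put $f:=\sigma\times[t,t+1]$ and
$$V':=(V\setminus\{f\})\cup\{e\times\{t+1\}\}.$$
Let $T$ be a spanning tree of $\Lambda'$. A cycle on $T\cup V$ vanishes on $V$, as one sees from its boundary on $\Phi\times\{t+1\}$. A cycle on $T\cup V'$ vanishes at $e\times\{t+1\}$, as one sees from its boundary at $\sigma\times\{t+1\}$. Hence both $T\cup V$ and $T\cup V'$ are acyclic.

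Given $b\in\mathcal I_p(\Lambda)$, let $v$ be the integral chain on $V$ for which $b-\partial v$ vanishes on $\Phi\times\{t+1\}$. Being a cycle, $b-\partial v$ then also vanishes on the vertical $(k-1)$-cells of $\Phi\times[t,t+1]$. Thus $b-\partial v\in\mathcal B(\Lambda')$.

Put $a:=v(f)=\pm b(\sigma\times\{t+1\})$. Let $u$ be the boundary of $e\times[t,t+1]$ with the bottom face omitted, signed so that $u(f)=1$. Then $v':=v-au$ is supported on $V'$, and
$$b-\partial v'=(b-\partial v)\pm a\,\partial(e\times\{t\}).$$
By (3.1), the chains $v+\operatorname{fill}_T(b-\partial v)$ and $v'+\operatorname{fill}_T(b-\partial v')$ are $p$-integral. Since $T$ was arbitrary, both $b-\partial v$ and $b-\partial v'$ lie in $\mathcal I_p(\Lambda')$. So does their difference, and therefore $p\mid a$.

The last assertion holds because $\partial(e'\times\{t+1\})$ has coefficient $\pm1$ at $\sigma\times\{t+1\}$. ∎

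*Proof of Proposition 3.1.* By symmetry, we may place the singular cell of Lemma 3.2 in the top facet of $[0,L]^d$. Any two $k$-cells of $[0,L]^{d-1}$ are joined by a sequence of at most $CL$ such cells in which consecutive ones share a $(k-1)$-face. Repeated use of Lemma 3.3 therefore gives an integer $t$, with $L\le t\le CL$, such that every $k$-cell in the top facet of $\Pi:=[0,L]^{d-1}\times[0,t]$ is singular in $\Pi$. Choose $c_0$ so that $p\le\exp(c_0R^d)$ implies $R\ge t+1$.

Consider a $(k-1)$-cell in $\operatorname{fr}\Lambda$. By symmetry, we may assume that it is $\sigma\times\{R\}$. Choose a $k$-cell $e\supset\sigma$ of $[0,R]^{d-1}$. The box $\Lambda':=[0,R]^{d-1}\times[0,R-1]$ contains a translate of $\Pi$ whose top facet contains $e\times\{R-1\}$. This cell is thus singular in $\Lambda'$, and Lemma 3.3 gives $b(\sigma\times\{R\})\equiv0\pmod p$. ∎

## 4. Saturated Boxes

Fix integers $m\ge R\ge2$. For $x\in(R+2)\mathbb Z^d$, let $\Lambda_x:=x+[0,R]^d$. No cell meets two of these boxes. Let $J_m:=\{x:\Lambda_x\subset B_m\}$, so that
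$$|J_m|\ge\big(m/(2R)\big)^d.\tag{4.1}$$
Put $\omega_x:=F\cap E(\Lambda_x)$, and call $\Lambda_x$ **saturated** if $\omega_x$ is a spanning tree of $\Lambda_x$. Let $\Omega_x$ be the set of values that $\omega_x$ takes with positive probability. By Lemma 2.2, it contains every spanning tree of $\Lambda_x$.

**Lemma 4.1.** *The vector $\omega:=(\omega_x)_{x\in J_m}$ takes every value in $\Omega:=\prod_{x\in J_m}\Omega_x$ with positive probability. For each $x\in J_m$,*
$$\mathbf P\big[\Lambda_x\text{ is saturated}\bigm|\omega_y,\ y\in J_m\setminus\{x\}\big]\ge\varepsilon:=\exp(-CR^{d-1}\log R).$$

*Proof.* If a cycle or a cocycle is supported on the union of the boxes, then its restriction to each box is again a cycle or a cocycle, because no cell meets two boxes. The first claim now follows from Lemma 2.2.

For the second, write $\Lambda:=\Lambda_x$. By (D3), the conditional law off the other boxes is determinantal, with some subspace $\mathcal K$. This subspace is orthogonal to the cycles in $\Lambda$. It contains $\delta\theta$ for every $(k-1)$-cochain $\theta$ supported in $\Lambda$, since $\delta\theta\in\mathcal H$ vanishes on the other boxes.

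Let $Q$ be the compression of $P_{\mathcal K}$ to $\ell^2(E(\Lambda))$. Let $U\subset\ell^2(E(\Lambda))$ be the orthogonal complement of the cycles, and put $r:=\dim U$. Then $Q$ vanishes on $U^\perp$, and the spanning trees of $\Lambda$ are the acyclic subsets of size $r$. The probability we want is the sum of the $r\times r$ principal minors of $Q$, which equals the product of the $r$ eigenvalues of $Q$ on $U$.

The space $U$ consists of the vectors $(\delta\theta)|\Lambda$ with $\theta$ supported in $\Lambda$. If $\theta$ vanishes on $\operatorname{fr}\Lambda$, then $\delta\theta$ is supported in $\Lambda$ and is fixed by $Q$. Hence all but $CR^{d-1}$ of the $r$ eigenvalues equal 1.

It remains to bound the other eigenvalues. The cochain complex of $\Lambda$ is the tensor product of $d$ copies of that of a path of length $R$. So each eigenvalue of its Hodge Laplacian is a sum of $d$ eigenvalues for the path, and the nonzero ones are at least
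$$4\sin^2\frac{\pi}{2(R+1)}\ge R^{-2}.$$
Every nonzero $h\in U$ can thus be written as $(\delta\theta)|\Lambda$ with $\theta$ supported in $\Lambda$ and $\|\theta\|\le R\|h\|$. Since $\delta\theta\in\mathcal K$,
$$(Qh,h)=\|P_{\mathcal K}h\|^2\ge\frac{(h,\delta\theta)^2}{\|\delta\theta\|^2}\ge\frac{\|h\|^2}{CR^2}.$$
The product of the eigenvalues is therefore at least $(CR^2)^{-CR^{d-1}}$. ∎

Let $F^\circ$ be obtained from $F$ by deleting the $k$-cells of every saturated box $\Lambda_x$ with $x\in J_m$. The next proposition shows that, in a typical box, few cycles modulo $q$ survive this deletion. Its bound is of the same order for all $q\le e^{Cm}$.

**Proposition 4.2.** *Let $q\ge1$, $\Gamma:=\mathcal Z(F^\circ,B_m;\mathbb Z/q)$ and $\Gamma_x:=\{z|\Lambda_x:z\in\Gamma\}$. Then*
$$\sum_{x\in J_m}\mathbf E\log|\Gamma_x|\le C\varepsilon^{-1}(m^d+m^{d-1}\log q).$$

*Proof.* For $\xi\in\Omega$, put
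$$g(\xi):=\mathbf E\big[\log|\Gamma|\bigm|\omega=\xi\big],\qquad g_x(\xi):=\mathbf E\big[\log|\Gamma_x|\bigm|\omega=\xi\big].$$
By Lemma 2.1, we have $0\le g\le g_{\max}:=C(m^d+m^{d-1}\log q)$ everywhere on $\Omega$.

Write $\xi'\preceq\xi$ if, for every $x$, either $\xi'_x=\xi_x$ or $\xi'_x$ is a spanning tree. Suppose that $\xi'\preceq\xi$, and let $D:=\bigcup_{x\in J_m}E(\Lambda_x)$. By (2.2),
$$\mathcal H\Big(\bigcup_x\xi'_x,D\Big)\subset\mathcal H\Big(\bigcup_x\xi_x,D\Big).$$
By (D2) and (D3), we can couple a forest $F'$ conditioned on $\xi'$ with a forest $F$ conditioned on $\xi$ so that $F'\setminus D\subset F\setminus D$. Each box is either saturated for $F'$ or has the same configuration in both forests. Hence $(F')^\circ\subset F^\circ$, and the corresponding groups satisfy $\Gamma'\subset\Gamma$. This gives
$$g_x(\xi')\le g_x(\xi).\tag{4.2}$$
If $\xi'_x$ is a spanning tree, then $\Gamma'$ lies in the kernel of the surjection $\Gamma\to\Gamma_x$. In that case,
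$$g(\xi)-g(\xi')\ge g_x(\xi).\tag{4.3}$$

Now take any $\xi,\tau\in\Omega$. Let $x_1,\dots,x_s$ be the coordinates at which $\xi$ is a spanning tree. Let $\xi^j$ be $\xi$ with its entries at $x_1,\dots,x_j$ replaced by those of $\tau$, and let $\xi^{(x)}$ be $\xi$ with only its entry at $x$ so replaced. Then $\xi^{j-1}\preceq\xi^j$ and $\xi^{(x_j)}\preceq\xi^j$. By (4.2) and (4.3),
$$\sum_{j=1}^sg_{x_j}\big(\xi^{(x_j)}\big)\le\sum_{j=1}^sg_{x_j}(\xi^j)\le\sum_{j=1}^s\big(g(\xi^j)-g(\xi^{j-1})\big)\le g_{\max}.\tag{4.4}$$

Apply this with $\xi=\omega$. Given $\omega$, sample each $\tau_x$ independently from the conditional law of $\omega_x$ given $(\omega_y)_{y\ne x}$. Then, given $(\omega_y)_{y\ne x}$, the variables $\omega_x$ and $\tau_x$ are independent and identically distributed. By Lemma 4.1,
$$\mathbf E\big[\mathbf 1_{\{\Lambda_x\text{ saturated}\}}\,g_x(\omega^{(x)})\big]\ge\varepsilon\,\mathbf E\,g_x(\omega)=\varepsilon\,\mathbf E\log|\Gamma_x|.$$
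Taking expectations in (4.4) finishes the proof. ∎

## 5. Divisibility at Saturated Boxes

Let $p$ be a prime and $n\ge2R$. Say that $\Lambda_x$ **leaks at $(p,n)$** if it is saturated and some $z\in\mathcal Z(F,x+B_n;\mathbb Z)$ satisfies
$$\partial(z|\Lambda_x)\not\equiv0\pmod p.$$
We bound the probability of a leak by local modification and a comparison of volume with surface. This follows the scheme of Burton and Keane (1989), with isolated denominators in the role of trifurcations.

**Proposition 5.1.** *If $p\le\exp(c_0R^d)$ and $n\ge2R$, then*
$$\mathbf P[\Lambda_x\text{ leaks at }(p,n)]\le e^{CR^d}/n.$$

*Proof.* Call $\Lambda_x$ a **defect** if some $w_x\in\mathcal Z(F,x+B_n;\mathbb Q)$ is $p$-integral outside $E(\Lambda_x)$ but not on $E(\Lambda_x)$. We first show that defects are rare.

Let $n':=\lfloor n/2\rfloor$. For $x\in J_{n'}$, we have $B_{n'}\subset x+B_n$. We claim that the chains $w_x|B_{n'}$, over the defects with $x\in J_{n'}$, are linearly independent over $\mathbb Q$. Otherwise, $\sum_ya_yw_y=0$ on $E(B_{n'})$ for integers $a_y$, with $p\nmid a_x$ for some $x$. On $E(\Lambda_x)$ we would then have
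$$w_x=-a_x^{-1}\sum_{y\ne x}a_yw_y,$$
which is $p$-integral there. This is a contradiction. By Lemma 2.1, there are at most $Cn^{d-1}$ such defects. Translation invariance and (4.1) give
$$\mathbf P[\Lambda_0\text{ is a defect}]\le CR^d/n.\tag{5.1}$$

Next we turn a leak into a defect. Let $D:=E(\Lambda_0)$. By (2.2) and (D3), the law $\mu$ of $F\setminus D$ given $F\cap D=T$ is the same for all spanning trees $T$ of $\Lambda_0$. Let $\mathcal O$ be the set of $A\subset E\setminus D$ for which some $z\in\mathcal Z(A\cup D,B_n;\mathbb Z)$ has $\partial(z|\Lambda_0)\not\equiv0\pmod p$. Then
$$\mathbf P[\Lambda_0\text{ leaks at }(p,n)]\le\mu(\mathcal O).$$

For $A\in\mathcal O$, choose such a $z$. The boundary $b:=\partial(z|\Lambda_0)$ lies in $\mathcal B(\Lambda_0)$ and is supported in $\operatorname{fr}\Lambda_0$. By Proposition 3.1, there is a spanning tree $T(A)$ for which $\operatorname{fill}_{T(A)}(b)$ is not $p$-integral. We make these choices as functions of $A\cap E(B_n)$. If $F=A\cup T(A)$, then the chain
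$$z-z|\Lambda_0+\operatorname{fill}_{T(A)}(b)$$
shows that $\Lambda_0$ is a defect. By Lemma 2.2,
$$\mathbf P[\Lambda_0\text{ is a defect}]\ge\sum_T\mathbf P[F\cap D=T]\ \mu\{A\in\mathcal O:T(A)=T\}\ge(2d)^{-|D|}\mu(\mathcal O).$$
Since $|D|\le CR^d$, the result follows from (5.1). ∎

## 6. One End in Higher Dimensions

We can now prove the estimate in finite boxes. The topological statements will follow from it.

**Theorem 6.1.** *Let $2\le k\le d-2$. There is $\beta=\beta(d)>0$ such that for every finitely supported $\varphi:E\to\mathbb Z$ and all sufficiently large $n$,*
$$\mathbf P\Big[\text{some }z\in\mathcal Z(F,B_n;\mathbb Z)\text{ satisfies }0<|(z,\varphi)|\le\exp(n^\beta)\Big]\le n^{-\beta}.$$

*Proof.* After translating $\varphi$ and decreasing $n$ by a constant, we may assume that $\varphi$ is supported in $[0,\infty)^d$. Let $R$ be large, so that $\varphi$ is supported in $\Lambda_0$. Put
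$$m:=\lfloor\exp(c_0R^d)\rfloor,\qquad q:=\prod_{p\le m}p.$$
Then $m\ge R$, and Chebyshev's estimates for the primes give $cm\le\log q\le Cm$.

Suppose that $n\ge4m$, and let $n':=\lfloor n/2\rfloor$. For $x\in J_m$, let $\varphi_x$ be the translate of $\varphi$ by $x$. Let $\mathcal A_x$ be the event that some $z\in\mathcal Z(F,x+B_n;\mathbb Z)$ satisfies $0<|(z,\varphi_x)|\le\sqrt q$. Let $\mathcal G$ be the event that no $\Lambda_y$ with $y\in J_m$ leaks at $(p,n')$ for any prime $p\le m$. By Proposition 5.1, there is a constant $C_1\ge c_0$ such that
$$\mathbf P[\mathcal G^c]\le|J_m|\,m\,e^{CR^d}/n'\le e^{C_1R^d}/n.\tag{6.1}$$

We claim that, in the notation of Proposition 4.2,
$$|\Gamma_x|\ge\sqrt q\qquad\text{on }\mathcal A_x\cap\mathcal G.\tag{6.2}$$
Let $z$ witness $\mathcal A_x$. The box $x+B_n$ contains $B_m$, and it contains $y+B_{n'}$ for every $y\in J_m$. Since $q$ is squarefree, $z|\Lambda_y$ is a cycle modulo $q$ for every saturated $\Lambda_y$ with $y\in J_m$. Subtracting these cycles from $z|B_m$, we see that the restriction of $z$ to $F^\circ\cap E(B_m)$, taken modulo $q$, belongs to $\Gamma$.

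The integer $(z,\varphi_x)$ has additive order at least $\sqrt q$ modulo $q$. Hence so does the chain $z|\Lambda_x$. If $\Lambda_x$ were saturated, this chain would be a cycle modulo $q$ on an acyclic set of at most $CR^d$ cells. By Lemma 2.1, its order would be at most $e^{CR^d}$, which is less than $\sqrt q$ for large $R$. So $\Lambda_x$ is not saturated, and $z|\Lambda_x$ modulo $q$ belongs to $\Gamma_x$. This proves (6.2).

By (6.2), translation invariance and Proposition 4.2,
$$|J_m|\,\big(\mathbf P[\mathcal A_0]-\mathbf P[\mathcal G^c]\big)\,\tfrac12\log q\le C\varepsilon^{-1}m^d.$$
Using (4.1) and (6.1), we get for large $R$
$$\mathbf P[\mathcal A_0]\le\frac{e^{C_1R^d}}n+CR^d\exp\big(CR^{d-1}\log R-c_0R^d\big)\le\frac{e^{C_1R^d}}n+e^{-c_0R^d/2}.$$

Given a large $n$, let $R$ be the largest integer with $e^{C_1R^d}\le\sqrt n$. Then $n\ge4m$ and $R^d\ge(\log n)/(4C_1)$. Consequently,
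$$\mathbf P[\mathcal A_0]\le n^{-1/2}+n^{-c_0/(8C_1)},\qquad\log\sqrt q\ge c\,n^{c_0/(4C_1)}.$$
Any positive $\beta<c_0/(8C_1)$ has the required property. ∎

An orientable $k$-dimensional surface made of cells of $F$, with no boundary in the interior of $B_n$, gives a relative cycle with coefficients $\pm1$ on its cells. The bound for surfaces stated in the introduction is thus the case where $\varphi$ is the indicator of one cell.

**Theorem 6.2.** *Let $1\le k\le d-2$. Then a.s. the $k$-forest of $\mathbb Z^d$ supports no nonzero integral $k$-cycle, finite or infinite. Equivalently,*
$$\check H_k(F\cup\{\infty\};\mathbb Z)=0\quad\text{a.s.}$$
*For $k=d-1$, this holds if and only if $d\le4$.*

*Proof.* Let $2\le k\le d-2$ and $e\in E$. If $F$ supports an integral cycle $z$ with $z(e)\ne0$, then the restrictions of $z$ witness the event of Theorem 6.1, with $\varphi=\mathbf 1_e$, for all large $n$. This has probability 0, and $E$ is countable.

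The two extreme cases were known. For $k=1$, the support of a nonzero cycle in a forest contains a bi-infinite path, which is excluded by the one-end theorem of Pemantle (1991) and BLPS (2001). For $k=d-1$, cycles on $F$ correspond under duality to gradients of functions that are constant on each tree of $F^*$. A nonzero one exists exactly when $F^*$ is disconnected, which happens when $d\ge5$ by (2.1) and Pemantle (1991). ∎

For $k=1$, Pemantle's theorem says that the reduced group $\tilde H^{k-1}(F;\mathbb Z)$ becomes nonzero at $d=5$. For larger $k$, it never does.

**Theorem 6.3.** *Let $2\le k\le d-1$. Then $H^{k-1}(F;\mathbb Z)=0$ a.s. In particular, the fundamental group of the 2-forest of $\mathbb Z^d$, $d\ge3$, a.s. has no homomorphism onto $\mathbb Z$.*

*Proof.* Let $\theta$ be an integral $(k-1)$-cocycle of the complex $F$. Its coboundary $\delta\theta$ in the full lattice is a cocycle supported on $E\setminus F$. Under duality, this is an integral $(d-k)$-cycle supported on $F^*$. Since $1\le d-k\le d-2$, it vanishes by (2.1) and Theorem 6.2. As $\mathbb R^d$ is contractible, $\theta$ is then the coboundary of an integral $(k-2)$-cochain. The complex $F$ contains all cells of dimension less than $k$, so $\theta$ is a coboundary in $F$ as well. The last statement follows from $H^1(F;\mathbb Z)=\operatorname{Hom}(\pi_1(F),\mathbb Z)$. ∎

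Theorem 6.1 also constrains the other two groups in Lyons's questions.

**Corollary 6.4.** *Let $2\le k\le d-2$. Then a.s. every element of $\check H^k(F\cup\{\infty\};\mathbb Z)$ and of $H_{k-1}(F;\mathbb Z)$ is divisible, modulo torsion, by arbitrarily large integers.*

*Proof.* The first group is the direct limit of the finitely generated groups
$$G_n:=H^k(F\cap B_n,F\cap\operatorname{fr}B_n;\mathbb Z).$$
Represent one of its elements by a finite integral cochain $\varphi$ supported on $F$. For large $n$, the values taken on $[\varphi]$ by homomorphisms $G_n\to\mathbb Z$ are the numbers $(z,\varphi)$ with $z\in\mathcal Z(F,B_n;\mathbb Z)$. They form an ideal $a_n\mathbb Z$ with $a_n\ge0$. If $a_n=0$, then $[\varphi]$ is a torsion element. Otherwise, $[\varphi]$ is divisible by $a_n$ modulo torsion.

By Theorem 6.1 and the Borel–Cantelli lemma, a.s. for each of the countably many $\varphi$, we have $a_n=0$ or $a_n>\exp(n^\beta)$ whenever $n$ is a large enough power of 2. This proves the claim for the first group. For the second, use (2.1) and
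$$H_{k-1}(F;\mathbb Z)\cong H_k(\mathbb R^d,F;\mathbb Z)\cong H_c^{d-k}(F^*;\mathbb Z).\qquad∎$$

Our method leaves the following questions open. In each of them, $2\le k\le d-2$.

**Question 6.5.** For which $k$ and $d$ does $F$ support a nonzero rational cycle? What happens for the self-dual 2-forest of $\mathbb Z^4$? By Theorem 6.2, such a cycle must have unbounded denominators.

**Question 6.6.** Fix a prime $p$. Can $F$ support a nonzero cycle with coefficients in the $p$-adic integers? Our proof needs exponentially many primes at once.

**Question 6.7.** Consider the probability that a given cell lies in an orientable surface in $F$ with no boundary within distance $n$. Does it decay faster than every power of $n$?

**Question 6.8.** Lyons (2009) observed that projective planes can occur in 2-dimensional spanning trees of 4-dimensional complexes. Does the 2-forest of $\mathbb Z^d$ contain an infinite connected nonorientable surface without boundary?
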